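\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}\def\E{\mathcal E}\def\p{\partial}
\def\la{\langle}\def\ra{\rangle}\def\Hout{H_{\rm out}}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}

\title{Mellin Integrals and Protter's Problem for a Generalized Tricomi Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1954 Protter proposed a multidimensional version of Tricomi's boundary
value problem. We settle it for the operators
${\rm sgn}(y)|y|^m\Delta+\p_y^2$, in every dimension and for an arbitrary
bounded elliptic region. The solution is unique, and it exists if and only if
the right-hand side satisfies an infinite family of orthogonality conditions,
which we determine. For a generic smooth right-hand side there is not even a
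locally integrable solution. The problem becomes well posed when the boundary
condition is relaxed by an explicit finite-dimensional space in each
spherical harmonic.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and $m>0$, and let
\begin{equation}\label{P}
P=K(y)\Delta+\frac{\p^2}{\p y^2},\qquad K(y)={\rm sgn}(y)|y|^m,
\end{equation}
where $\Delta$ acts on $x\in\R^n$. Throughout,
$$
\sigma=\frac1{m+2}\in\Big(0,\frac12\Big),\qquad r=|x|,\qquad
t=2\sigma|y|^{1/(2\sigma)} .
$$
When $m=1$, the characteristic cone $r=t$, $y\le0$, is the surface
$9|x|^2+4y^3=0$. Barros-Neto and Cardoso \cite{BC} found fundamental
solutions supported on either side of it; other poles are treated in
\cite{BG,BC2}. In the plane such solutions are a classical tool for boundary
value problems, and the problems of Tricomi, Gellerstedt and Morawetz are well
posed \cite{Bi,Mo}. We study the corresponding problem in higher dimensions,
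which is posed outside the same cone.

Let $B$ be the open unit ball of the hyperplane $y=0$ and
$B_*=B\setminus\{0\}$. Let $\Omega^+$ be \emph{any} bounded connected open
subset of $\{y>0\}$ such that $\Omega^+\cup B$ is relatively open in
$\{y\ge0\}$. Put
$$
\Omega^-=\{y<0,\ t<r<1-t\},\qquad \Omega=\Omega^+\cup B_*\cup\Omega^- .
$$
The boundary of $\Omega$ consists of $\Sigma_0=\p\Omega^+\setminus B$ and of
two characteristic surfaces in $y\le 0$,
$$
\Sigma_1=\{r=1-t,\ t\le1/2\},\qquad \Sigma_2=\{r=t,\ t\le1/2\}.
$$
Protter's problem \cite{Pr}, also called the Protter--Morawetz problem, is
\begin{equation}\label{Pr}
Pu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Sigma_0\cup\Sigma_1 .
\end{equation}
The adjoint problem has its data on $\Sigma_0\cup\Sigma_2$.

Aziz and Schneider \cite{AS} proved uniqueness for $n=2$, under geometric
conditions on $\Sigma_0$. Much more is known about the purely hyperbolic
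problem in $\Omega^-$, with data on $B\cup\Sigma_1$. Its cokernel is
infinite-dimensional, and its generalized solutions can be singular at the
origin; see Tong \cite{To}, Popivanov and Schneider \cite{PS}, and Khe Kan
Cher \cite{Kh}. These results do not carry over to (\ref{Pr}), where the
values of $u$ on $B$ are unknown and are coupled to the elliptic region.
Popivanov, Popov and Scherer \cite{PPS} record that no general existence
result is available for the problem of mixed type. As far as we know, it has
remained open whether that problem is well posed.

To describe our results, let $Y$ run through a real orthonormal basis of
spherical harmonics on $S^{n-1}$, let $k$ be the degree of $Y$, and set
$$
p=k+\frac n2,\qquad J_k=\{j=0,1,2,\dots:\ 2j+2<p\}.
$$
For $j\in J_k$ consider the following solution of $Pw=0$ in $y\le0$, $r>0$,
in which the hypergeometric series terminates:
\begin{equation}\label{wstar}
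w^*_{Y,j}=y\,r^{2+2j-n-k}\,F\Big(-j,\,p-1-j;\,1+\sigma;\,\frac{t^2}{r^2}\Big)Y .
\end{equation}
We prove the following, for the weak solutions defined in Section \ref{pre}.

\begin{enumerate}
\item[(a)] Problem (\ref{Pr}) has at most one solution, whatever the shape of
$\Omega^+$. It has one if and only if $f\in L^2(\Omega)$ is orthogonal to a
linearly independent family $\{v_{Y,j}: j\in J_k\}$ of solutions of the
homogeneous adjoint problem (Theorem \ref{tP}). Thus its range is closed and
of infinite codimension.
\item[(b)] Suppose that the $Y$-component of $u$ on $\Sigma_1$ is not required
to vanish, but only to be a linear combination of the $w^*_{Y,j}$,
$j\in J_k$. The resulting problem is well posed for all $f\in L^2(\Omega)$
(Theorem \ref{tQ}).
\item[(c)] If $\Omega^+$ is invariant under rotations in $x$ and $f$ contains
finitely many harmonics, then (\ref{Pr}) always has a solution with at most a
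power singularity at the origin (Theorem \ref{tR}).
\item[(d)] For generic smooth $f$, supported in any given ball in $\Omega^-$,
there is no locally integrable solution. This holds even if the condition on
$\Sigma_0$ is dropped and arbitrary growth is allowed at $\Sigma_2$
(Theorem \ref{tG}).
\end{enumerate}

When $n=1$ only $k=0,1$ occur, and $J_k$ is empty. So (b) is a well-posed
problem in every dimension that reduces to the classical one in the plane. We
do not treat the variant of (\ref{Pr}) with a non-characteristic $\Sigma_1$,
nor coefficients $K$ other than powers.

The method is to reduce the problem to the hyperplane $y=0$, as Tricomi did.
In the plane, the relation that the hyperbolic region imposes there is a
positive operator, an observation due to Frankl (see \cite{Bi}). For $n\ge2$
the Mellin symbol of this relation has about $k/2$ poles in the harmonic of
degree $k$. We move the contour across them, as in Kondrat'ev's theory of
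conical points \cite{Ko}. The residues give the cokernel. On the new contour,
the quotient of the hyperbolic and elliptic symbols is a quotient of two
sines, whose real part is just large enough for coercivity. The functions
(\ref{wstar}) are analogues of the non-radiative waves in the exterior energy
estimates of \cite{KLLS}.

Section \ref{pre} collects facts about the two half-spaces and defines weak
solutions. Section \ref{mel} computes and estimates the symbols. Statement (b)
is proved in Section \ref{well}, statements (a) and (c) in Section
\ref{prot}, and statement (d) in Section \ref{non}. The Appendix lists the
formulas for special functions that we use.

\section{Preliminaries}\label{pre}

Functions on $\R^{n+1}$ are real unless a formula shows otherwise. We write
$u_Y(r,y)=\int_{S^{n-1}}u(r\theta,y)Y(\theta)\,d\theta$, and say that $u$ is
\emph{of type $Y$} if $u=u_YY$. We put $z_0=\sigma-n/2$, and
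$\la\cdot,\cdot\ra$ is the pairing on the hyperplane $y=0$.

\medskip
{\bf The elliptic region.} Let $\rho=(r^2+t^2)^{1/2}$ and
$$
\E(u,\varphi)=\int_{y>0}(K\nabla_xu\cdot\nabla_x\varphi+u_y\varphi_y)\,dx\,dy .
$$
In the variables $(x,t)$ this is a multiple of the Dirichlet form with weight
$t^{1-2\sigma}$. Hardy's inequality in dimension $n+2-2\sigma$ gives
\begin{equation}\label{hardy}
(n/2-\sigma)^2\int_{y>0}K\rho^{-2}u^2\le\E(u,u).
\end{equation}
If $u$ is of type $Y$, factoring out $r^kY$ raises the dimension by $2k$, so
$n/2$ may be replaced by $p$. Note that
$K|\nabla_x\rho|^2+\rho_y^2=K$ for $y>0$.

For $\gamma\in\R$, let $X_\gamma$ be the completion of
$C_c^\infty(\Omega^+\cup B_*)$ in the norm
$\E(\rho^{-\gamma}\varphi,\rho^{-\gamma}\varphi)^{1/2}$. By (\ref{hardy}),
$X_\gamma\subset X_{\gamma'}$ for $\gamma\ge\gamma'$, and $X_0$ is the usual
space of functions of finite energy that vanish on $\Sigma_0$. Elements of
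$X_0$ have bounded $L^2$ norms on the planes $y={\rm const}$. Since
$\rho^{-\delta}\le Cy^{-\delta/(2\sigma)}$, it follows that
$X_{-\delta}\subset L^2(\Omega^+)$ for $0\le\delta<\sigma$.

Partial Fourier transform in $x$ gives the trace inequality (compare
\cite{CS})
\begin{equation}\label{trace}
\E(u,u)\ge c_\sigma\|(-\Delta)^{\sigma/2}u(\cdot,0)\|_{L^2}^2,\qquad
c_\sigma=\sigma^{2\sigma}\frac{\Gamma(1-\sigma)}{\Gamma(1+\sigma)},
\end{equation}
with equality for the extension given in Appendix I. For a function $\psi$ on
$\R^n$, define
$$
\hat\psi_Y(\zeta)=\int_0^\infty\psi_Y(r)\,r^{-z_0-\zeta}\,\frac{dr}r .
$$
It is classical (see \cite{Ya}) that $c_\sigma(-\Delta)^\sigma$ multiplies
$r^{z_0+\zeta}Y$ by $r^{-2\sigma}N_k(\zeta)$, where
\begin{equation}\label{N}
N_k(\zeta)=2^{2\sigma}c_\sigma\,
\frac{\Gamma(\frac{p+\sigma+\zeta}2)\,\Gamma(\frac{p+\sigma-\zeta}2)}
{\Gamma(\frac{p-\sigma+\zeta}2)\,\Gamma(\frac{p-\sigma-\zeta}2)} .
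\end{equation}
For real $\lambda$, $N_k(i\lambda)$ is positive and comparable to
$(p+|\lambda|)^{2\sigma}$, uniformly in $k$. We set
\begin{equation}\label{norm}
\|\psi\|_\gamma^2=c_\sigma\|(-\Delta)^{\sigma/2}(r^{-\gamma}\psi)\|_{L^2}^2
=\frac1{2\pi}\sum_Y\int_\R N_k(i\lambda)|\hat\psi_Y(\gamma+i\lambda)|^2d\lambda .
\end{equation}
By (\ref{trace}), $\|\varphi(\cdot,0)\|_\gamma\le\|\varphi\|_{X_\gamma}$.
Traces of elements of $X_\gamma$ are supported in $\overline B$.

\begin{lemma}\label{emb}
Let $\chi\in C_c^\infty(\R^n)$, $\gamma\ge\gamma'$ and $0\le\delta<\sigma$.
Then
$$
\|r^{-\sigma-\gamma}\psi\|_{L^2}\le C\|\psi\|_\gamma,\qquad
\|\chi\psi\|_{\gamma'}\le C\|\psi\|_\gamma,\qquad
\|\psi\|_\delta\le C\|\psi\|_{H^{2\sigma}} .
$$
\end{lemma}

\noindent{\bf Proof.} The first inequality follows from Plancherel's theorem
and $N_k(i\lambda)\ge c>0$. For the second, extend $r^{-\gamma}\psi$ with
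equality in (\ref{trace}), and multiply by
$\chi(x)\chi_1(y)\rho^{\gamma-\gamma'}$, where $\chi_1$ is a cutoff equal to 1
near 0. Then use (\ref{hardy}) and (\ref{trace}). For the third, apply
(\ref{norm}) with $\sigma+\delta$ in place of $\sigma$. It shows that
$\|(-\Delta)^{(\sigma+\delta)/2}\psi\|_{L^2}^2$ is comparable to
$\sum_Y\int(p+|\lambda|)^{2\sigma+2\delta}|\hat\psi_Y(\delta+i\lambda)|^2d\lambda$.
$\Box$

\medskip
{\bf The hyperbolic region.} Put
$$
H=\{y<0,\ r>t\},\qquad H_0=\{y\le0,\ r>t\},\qquad \Hout=H\cap\{r+t>1\}.
$$
The Cauchy problem $Pu=f$ in $y<0$, with $u=\tau$ and $u_y=\nu$ on $y=0$, is
solved by partial Fourier transform (Appendix I). For $f=0$ we denote the
solution by $V[\tau,\nu]$. One has
\begin{equation}\label{cauchy}
\|u\|_{L^2(\R^n\times(-R,0))}\le
C_R\big(\|\tau\|_{L^2}+\|\nu\|_{H^{-2\sigma}}+\|f\|_{L^2}\big).
\end{equation}
Smooth data give solutions of class $C^2$ up to $y=0$. Propagation has speed
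one in the variables $(x,t)$. Hence $u$ is determined on $H$ by $f$ and the
data on $\R^n\setminus\{0\}$, and on $\Omega^-$ by $f$ and the data on $B_*$.
Green's formula reads
\begin{equation}\label{green}
\int_HuP\varphi=\int_Hf\varphi-\la\nu,\varphi\ra+\la\tau,\varphi_y\ra,
\qquad\varphi\in C_c^2(H_0).
\end{equation}

Given $h\in C_c^\infty(H)$, let $\varphi_h$ be the solution of $P\varphi_h=h$
that vanishes for large $t$. It belongs to $C_c^2(H_0)$ and has a smooth trace
on $y=0$. It is of type $Y$ if $h$ is, and it is supported in
$\Omega^-\cup B_*$ if $h\in C_c^\infty(\Omega^-)$.

\begin{lemma}\label{side}
Let $G=\{y\le0,\ 0\le r-t\le R_1,\ r+t\le R_2\}$. Let $v\in C^2(G)$ be of type
$Y$, with $Pv=0$. If $v$ vanishes near the origin, on $G\cap\{y=0\}$ and on
$G\cap\{r=t\}$, then $v=0$ in $G$.
\end{lemma}

\noindent{\bf Proof.} We use $r$ as the time variable. Write $v=W(r,y)Y$ and
$e=W_y^2+|K|(W_r^2+W^2)$. Since $r$ is bounded below on the support of $v$,
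the equation gives
$$|\p_re-2\p_y(W_rW_y)|\le Ce .$$
Integrate over $G\cap\{r<r_1\}$. There is no flux through $y=0$, where
$W_r=0$. On a characteristic side the flux is a multiple of $|K|W^2$ plus the
square of a tangential derivative. It therefore vanishes on $r=t$, and it is
outgoing on the other two characteristic sides. Thus $E(r)=\int e\,dy$
satisfies $E(r_1)\le C\int_0^{r_1}E$, so $E=0$. $\Box$

\medskip
{\bf Weak solutions.} Extend $f\in L^2(\Omega)$ by zero. A \emph{test
function} $\varphi$ is a pair $\varphi^+\in C_c^\infty(\Omega^+\cup B_*)$,
$\varphi^-\in C_c^2(H_0)$ with the same trace on $y=0$. A \emph{solution of
class $\gamma$} is a function $u$ that belongs to $X_{-\gamma}$ in $\Omega^+$
and to $L^2_{\rm loc}(H_0)$ in $H$, and satisfies
\begin{equation}\label{weak}
-\E(u,\varphi^+)+\int_HuP\varphi^--\la\tau,\varphi^-_y\ra=\int_\Omega f\varphi
\end{equation}
for all test functions. Here $\tau$ is the trace of $u|_{\Omega^+}$. We say
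that $u$ solves
\begin{itemize}
\item \emph{Protter's problem}, if $u=0$ in $\Hout$;
\item the \emph{relaxed problem}, if for every $Y$ there are numbers $c_{Y,j}$
such that $u_YY=\sum_{j\in J_k}c_{Y,j}w^*_{Y,j}$ in $\Hout$.
\end{itemize}
Dirichlet data on $\Sigma_1$ are expressed in this way because the conormal
derivative on a characteristic surface is tangential. In particular, by
Green's formula, a solution of (\ref{Pr}) in
$C^1(\overline\Omega)\cap C^2(\Omega)$, extended by zero, is a solution of
class 0 of Protter's problem. No condition is imposed on $u$ near $\Sigma_2$
in the hyperbolic region.

\section{Mellin integrals involving hypergeometric functions}\label{mel}

\noindent{\bf 1. The symbol of the hyperbolic region.}

Let $z=z_0+\zeta$ and
$$
\alpha=\frac{k-z}2=\frac{p-\sigma-\zeta}2,\qquad
\beta=\frac{2-n-k-z}2=1-\frac{p+\sigma+\zeta}2 .
$$
For $y<0$ we have $P=|K|\,(\p_t^2+(1-2\sigma)t^{-1}\p_t-\Delta)$. Also
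$\Delta(r^sY)=(s-k)(s+k+n-2)r^{s-2}Y$. Comparing coefficients of powers of $t$
gives, in $H$,
\begin{equation}\label{hom}
\begin{aligned}
V[r^zY,0]&=r^z\,F(\alpha,\beta;1-\sigma;t^2/r^2)\,Y,\\
V[0,r^{z-2\sigma}Y]&=y\,r^{z-2\sigma}
F(\alpha+\sigma,\beta+\sigma;1+\sigma;t^2/r^2)\,Y .
\end{aligned}
\end{equation}
Since $1-\sigma-\alpha-\beta=\zeta$, both series converge at $t=r$ when
$\Re\zeta>0$, and Gauss's formula (\ref{gauss}) gives their values. As
$y=-(t/2\sigma)^{2\sigma}$, we find that
\begin{equation}\label{van}
V[r^zY,\,M_k(\zeta)r^{z-2\sigma}Y]=0\quad\text{on }r=t,
\end{equation}
where
\begin{equation}\label{M}
M_k(\zeta)=2^{2\sigma}c_\sigma
\frac{\Gamma(1-\alpha)\Gamma(1-\beta)}
{\Gamma(1-\sigma-\alpha)\Gamma(1-\sigma-\beta)}
=N_k(\zeta)\,\frac{\sin\pi(\alpha+\sigma)}{\sin\pi\alpha}.
\end{equation}
The second equality follows from (\ref{N}) and the reflection formula.

The poles of $M_k$ in $\Re\zeta\ge0$ are the points
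$$
\zeta_{k,j}=p-\sigma-2-2j\ \ge\ \tfrac12-\sigma,\qquad j\in J_k .
$$
They are simple, with real residues $\varrho_{k,j}\ne0$. Define
$$
g_{Y,j}=r^{z_0-2\sigma+\zeta_{k,j}}Y,\qquad
g^*_{Y,j}=r^{z_0-2\sigma-\zeta_{k,j}}Y,\qquad w_{Y,j}=V[0,g_{Y,j}].
$$
By (\ref{hom}), $V[0,g^*_{Y,j}]$ is the function $w^*_{Y,j}$ of
(\ref{wstar}), and $|w_{Y,j}|\le Cr^{z_0+\zeta_{k,j}}$. In particular
$w_{Y,j}\in L^2(\Omega^-)$. The $w_{Y,j}$ are the known null solutions of the
adjoint hyperbolic problem \cite{PS,Kh}. Note also that
\begin{equation}\label{mom}
\la g^*_{Y,j},\psi\ra=\hat\psi_Y(\zeta_{k,j}).
\end{equation}

For $\psi\in C_c^\infty(\R^n\setminus\{0\})$ of type $Y$, put
$$
M^\gamma\psi=\frac Y{2\pi i}\int_{\Re\zeta=\gamma}
M_k(\zeta)\hat\psi_Y(\zeta)\,r^{z_0-2\sigma+\zeta}\,d\zeta .
$$
For $\gamma\ge p-1$ this does not depend on $\gamma$, and we call it $T\psi$.
For a small $\delta>0$, fixed below, we write $M\psi=M^\delta\psi$. By the
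residue theorem,
\begin{equation}\label{res}
T\psi=M\psi+\sum_{j\in J_k}\varrho_{k,j}\,\hat\psi_Y(\zeta_{k,j})\,g_{Y,j}.
\end{equation}

\begin{lemma}\label{T}
If $\psi=0$ for $r\le r_0$, then $T\psi$ is smooth and vanishes for
$r\le r_0$. Moreover $V[\psi,T\psi]=0$ for $0\le r-t\le r_0$.
\end{lemma}

\noindent{\bf Proof.} In $\Re\zeta\ge p$ we have
$M_k(\zeta)=O(|\zeta|^{2\sigma})$ and
$\hat\psi_Y(\zeta)=O(r_0^{-\Re\zeta}|\zeta|^{-\ell})$ for every $\ell$.
Letting $\gamma\to+\infty$ proves the first statement.

The map $V$ is continuous from data in $C^\ell_{\rm loc}(\R^n)$ to continuous
functions, for some $\ell$. If $\gamma$ is large, the Mellin integrals for
$\psi$ and $T\psi$ converge in $C^\ell_{\rm loc}(\R^n)$. So (\ref{van}) shows
that $V[\psi,T\psi]=0$ on $r=t$. This solution also vanishes near the origin,
because its data do. Now apply Lemma \ref{side} with $R_1=r_0$ and $R_2$
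arbitrary. $\Box$

\bigskip
\noindent{\bf 2. Comparison of the two symbols.}

\begin{lemma}\label{key}
There are $\delta_0,c,C>0$, depending only on $\sigma$, such that for
$0<\delta\le\delta_0$, all $k$ and all real $\lambda$,
$$
|M_k(\delta+i\lambda)|\le CN_k(i\lambda),\qquad
\Re M_k(\delta+i\lambda)\ge-(1-c\delta)N_k(i\lambda).
$$
\end{lemma}

\noindent{\bf Proof.} Assume $\delta<\sigma$, $\delta\le1/8$ and
$\delta+\sigma/2\le1/4$. Put $\mu=\min(|\lambda|,1)$.

1. Let $R=M_k/N_k$, evaluated at $\zeta=\delta+i\lambda$. From (\ref{M}) and
the identity
$2\sin a\,\overline{\sin b}=\cos(a-\bar b)-\cos(a+\bar b)$ we get
$$
\Re R=\frac{\cos\pi\sigma\cosh\pi\lambda-\cos\pi(p-\delta)}
{\cosh\pi\lambda-\cos\pi(p-\delta-\sigma)} .
$$
Hence
\begin{equation}\label{ReR}
1+\Re R=2\cos\frac{\pi\sigma}2\cdot
\frac{\cos\frac{\pi\sigma}2\cosh\pi\lambda-\cos\pi(p-\delta-\frac\sigma2)}
{\cosh\pi\lambda-\cos\pi(p-\delta-\sigma)} .
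\end{equation}
Because $2p$ is an integer, $p-\delta-\sigma$ stays away from the even
integers. So the denominator, which equals $2|\sin\pi\alpha|^2$, is comparable
to $\cosh\pi\lambda$, and $|R|\le C$. For the same reason, and because
$\delta+\sigma/2\le1/4$,
$$\cos\pi(p-\delta-\sigma/2)\le\cos\pi(\delta+\sigma/2).$$
The numerator in (\ref{ReR}) is thus at least
$c(\cosh\pi\lambda-1+\delta)$. We conclude that
\begin{equation}\label{Rlow}
\Re R\ge-1+c(\delta+\mu^2).
\end{equation}

2. Let $\Psi=\Gamma'/\Gamma$. The function $N_k'/N_k$ is a sum of two
differences of the form $\pm\frac12(\Psi(s+\sigma)-\Psi(s))$, with
$s=(p-\sigma\pm\zeta)/2$. On $|\Re\zeta|\le1/4$ we have $\Re s\ge1/8$, so it is
holomorphic and bounded there, uniformly in $k$. It is also odd. Therefore
$|N_k'/N_k|\le C\min(|\zeta|,1)$ on $|\Re\zeta|\le1/8$, and
$$
N_k(\delta+i\lambda)/N_k(i\lambda)=1+O(\delta(\delta+\mu)).
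$$
This gives the first inequality of the lemma. With (\ref{Rlow}) it gives
$$
\frac{\Re M_k(\delta+i\lambda)}{N_k(i\lambda)}
\ge-1+c(\delta+\mu^2)-C\delta(\delta+\mu)\ge-1+c\delta-C'\delta^2 ,
$$
and the second inequality follows for small $\delta$. $\Box$

\bigskip
\noindent{\bf 3. A coercive form.}

By Parseval's formula, for $\psi$ of type $Y$,
\begin{equation}\label{pars}
\la M^\gamma\psi,\theta\ra=\frac1{2\pi i}\int_{\Re\zeta=\gamma}
M_k(\zeta)\hat\psi_Y(\zeta)\hat\theta_Y(-\zeta)\,d\zeta .
\end{equation}
Summing over $Y$ and using Lemma \ref{key}, we see that $M$ extends to all
$\psi$ with $\|\psi\|_\delta<\infty$, and
$$|\la M\psi,\theta\ra|\le C\|\psi\|_\delta\|\theta\|_{-\delta}.$$
By Lemma \ref{emb},
$\|\chi\theta\|_{-\delta}\le C\|\theta\|_{H^{2\sigma}}$ for any cutoff $\chi$.
So $M\psi$ is locally in $H^{-2\sigma}$, and (\ref{cauchy}) gives
\begin{equation}\label{Vb}
\|V[\psi,M\psi]\|_{L^2(\Omega^-)}\le C\|\psi\|_\delta .
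\end{equation}

From now on $\psi$ denotes the trace of $\varphi$ and $\tau$ the trace of $u$.
For $\varphi\in X_\delta$, let $E\varphi$ equal $\varphi$ in $\Omega^+$ and
$V[\psi,M\psi]$ in $\Omega^-$. Then $E:X_\delta\to L^2(\Omega)$ is bounded. By
(\ref{hardy}), so is the bilinear form
$$
a(\varphi,u)=\E(\varphi,u)+\la M\psi,\tau\ra,\qquad
\varphi\in X_\delta,\quad u\in X_{-\delta}.
$$

\begin{lemma}\label{LM}
If $\delta>0$ is small enough, depending only on $n$ and $m$, then $a$ induces
isomorphisms of $X_\delta$ onto $(X_{-\delta})'$ and of $X_{-\delta}$ onto
$(X_\delta)'$.
\end{lemma}

\noindent{\bf Proof.} Multiplication by $\rho^{-2\delta}$ is an isometry of
$X_\delta$ onto $X_{-\delta}$. Let $U=\rho^{-\delta}\varphi$. The cross terms
cancel in
\begin{equation}\label{conj}
\E(\varphi,\rho^{-2\delta}\varphi)=\E(\rho^\delta U,\rho^{-\delta}U)
=\E(U,U)-\delta^2\int K\rho^{-2}U^2 .
\end{equation}
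By (\ref{pars}), Lemma \ref{key} and (\ref{norm}),
$$
\la M\psi,r^{-2\delta}\psi\ra=\frac1{2\pi}\sum_Y\int
\Re M_k(\delta+i\lambda)\,|\hat\psi_Y(\delta+i\lambda)|^2d\lambda
\ge-(1-c\delta)\,\E(U,U).
$$
With (\ref{hardy}) this yields
$a(\varphi,\rho^{-2\delta}\varphi)\ge(c\delta-C\delta^2)\|\varphi\|^2_{X_\delta}$.
The Lax--Milgram theorem finishes the proof. $\Box$

\medskip
We fix such a $\delta$, with $\delta<\sigma$ and $\delta<\frac12-\sigma$. Since
$\zeta_{k,j}>\delta$, Lemma \ref{emb} shows that
$u\mapsto\la g_{Y,j},\tau\ra$ is bounded on $X_{-\delta}$. Define
$\varphi_{Y,j}\in X_\delta$ by
\begin{equation}\label{phij}
a(\varphi_{Y,j},u)=-\la g_{Y,j},\tau\ra\quad\text{for all }u\in X_{-\delta}.
\end{equation}
Extending $w_{Y,j}$ by zero to $\Omega^+$, set
\begin{equation}\label{v}
v_{Y,j}=E\varphi_{Y,j}+w_{Y,j}\in L^2(\Omega).
\end{equation}

\section{A well-posed problem in every dimension}\label{well}

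\begin{theorem}\label{tQ}
For every $f\in L^2(\Omega)$ the relaxed problem has exactly one solution $u$
of class $\delta$. It satisfies
\begin{equation}\label{est}
\|u\|_{X_{-\delta}}+\|u\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)},
\end{equation}
and its coefficients are
\begin{equation}\label{coef}
c_{Y,j}=-\varrho_{k,j}\int_\Omega f\,v_{Y,j}.
\end{equation}
\end{theorem}

\noindent{\bf Proof.} When $Y$ is fixed we keep only the index $j$, and write
$\hat\psi$ for $\hat\psi_Y$.

1. \emph{An identity for solutions.} Let $u$ be a solution. Take
$\varphi\in C_c^\infty(\Omega^+\cup B_*)$ whose trace $\psi$ is of type $Y$.
Let $\chi\in C_c^\infty(\R^{n+1})$ be radial in $x$ and equal to 1 near
$\overline{\Omega^-}$. By Lemma \ref{T}, the pair $\varphi^+=\varphi$,
$\varphi^-=\chi V[\psi,T\psi]$ is a test function. The function $P\varphi^-$ is
of type $Y$ and is supported in $r+t>1$. So (\ref{green}), applied to
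$w_j^*$, and (\ref{mom}) give
$$
\int_HuP\varphi^-=\sum_jc_j\int_Hw_j^*P\varphi^-=-\sum_jc_j\hat\psi(\zeta_j).
$$
Insert this in (\ref{weak}) and use (\ref{res}). The result is
\begin{equation}\label{id}
-a(\varphi,u)-\int_\Omega fE\varphi=\sum_{j\in J_k}\hat\psi(\zeta_j)
\Big\{c_j+\varrho_j\la g_j,\tau\ra+\varrho_j\int_{\Omega^-}fw_j\Big\}.
\end{equation}

2. \emph{Both sides of (\ref{id}) vanish.} Choose $\varphi$ with
$\psi_Y\ge0$, $\psi_Y\not\equiv0$, and consider
$$
\varphi_\epsilon(x,y)=\epsilon^{z_0+\delta}
\varphi(x/\epsilon,\,y/\epsilon^{2\sigma}).
$$
For small $\epsilon$ these functions are admissible, and they all have the
same norm in $X_\delta$. So the left side of (\ref{id}) stays bounded as
$\epsilon\to0$. On the other hand,
$\hat\psi_\epsilon(\zeta_j)=\epsilon^{\delta-\zeta_j}\hat\psi(\zeta_j)$. The
exponents $\delta-\zeta_j$ are negative and distinct, and
$\hat\psi(\zeta_j)>0$. Hence every brace in (\ref{id}) is zero, and the left
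side vanishes for all $\varphi$ as in step 1.

Finite sums of such $\varphi$ are dense in $X_\delta$. Indeed, the tail of the
expansion of a trace $\psi\in C_c^\infty(B_*)$ tends to zero in $C^\infty$ and
is supported in a fixed annulus. It can be subtracted after multiplication by
a fixed cutoff in $y$. Therefore
\begin{equation}\label{var}
a(\varphi,u)=-\int_\Omega fE\varphi\quad\text{for all }\varphi\in X_\delta .
\end{equation}
By (\ref{phij}) and (\ref{var}),
$\la g_j,\tau\ra=\int_\Omega fE\varphi_j$, that is,
\begin{equation}\label{gv}
\la g_j,\tau\ra+\int_{\Omega^-}fw_j=\int_\Omega fv_j .
\end{equation}
The vanishing of the braces is now (\ref{coef}).

3. \emph{Uniqueness.} If $f=0$, then $u=0$ in $\Omega^+$ by (\ref{var}) and
Lemma \ref{LM}, and $u=0$ in $\Hout$ by (\ref{coef}). For
$h\in C_c^\infty(\Omega^-)$, use a test function with $\varphi^-=\varphi_h$.
Then (\ref{weak}) gives $\int uh=0$, so $u=0$ in $\Omega^-$.

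4. \emph{Construction of a solution.} Define $u\in X_{-\delta}$ by
(\ref{var}). Then (\ref{gv}) holds. Define $\nu$ on the whole hyperplane by
\begin{equation}\label{nu}
\la\nu,\psi\ra=\la M\psi,\tau\ra+\int_{\Omega^-}f\,V[\psi,M\psi].
\end{equation}
By (\ref{Vb}), $|\la\nu,\psi\ra|\le C\|f\|_{L^2}\|\psi\|_\delta$. Lemma
\ref{emb} then gives
$$\|\tau\|_{L^2}+\|\nu\|_{H^{-2\sigma}}\le C\|f\|_{L^2}.$$
In $H$, let $u$ be the solution of the Cauchy problem with right-hand side $f$
and data $(\tau,\nu)$. The estimate (\ref{est}) follows from (\ref{cauchy}).
By (\ref{green}) and (\ref{nu}), the identity (\ref{weak}) reduces to
(\ref{var}), so it holds.

5. \emph{The condition in $\Hout$.} Fix $Y$, define $c_j$ by (\ref{coef}), and
put
$$u'=u-\sum_jc_jw_j^*\quad\text{in }H .$$
Its Cauchy data are $\tau$ and $\nu'=\nu-\sum_jc_jg_j^*$. Combining
(\ref{nu}), (\ref{mom}), (\ref{gv}) and (\ref{res}), we get
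\begin{equation}\label{nup}
\la\nu',\psi\ra=\la T\psi,\tau\ra+\int_{\Omega^-}f\,V[\psi,T\psi]
\end{equation}
for every $\psi\in C_c^\infty(\R^n\setminus\{0\})$ of type $Y$.

Let $h\in C_c^\infty(\Hout)$ be of type $Y$. Put $\psi=\varphi_h(\cdot,0)$ and
$\Phi=\varphi_h-V[\psi,T\psi]$. By (\ref{green}) and (\ref{nup}),
$$
\int_Hu'h=\int_{\Omega^-}f\Phi+\la\tau,\Phi_y\ra .
$$
Now $P\Phi=0$ on $\overline{\Omega^-}$ and $\Phi=0$ on $y=0$. By Lemma \ref{T},
$\Phi$ also vanishes for $0\le r-t\le r_0$, with some $r_0>0$. Lemma
\ref{side}, with $R_1=R_2=1$, shows that $\Phi=0$ on $\overline{\Omega^-}$.
Since $\tau$ is supported in $\overline B$, we obtain $\int u'h=0$. Thus
$u'_Y=0$ in $\Hout$, as required. $\Box$

\medskip
{\bf Remarks 1.} By uniqueness, $u$ does not depend on $\delta$. So its
energy in $\Omega^+$ is finite with the weight $\rho^{2\delta}$ for every
$\delta>0$. If $n$ is odd, then $p$ is a half-integer and (\ref{ReR}) has a
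positive lower bound even for $\delta=0$. In that case the proof works with
$\delta=0$, and $u\in X_0$.

{\bf 2.} Away from the origin, $\tau$ and $\nu$ are locally in $H^\sigma$ and
$H^{-\sigma}$. By (\ref{CS}) below, $u(\cdot,y)$ is then locally in the Sobolev
space of order $1/2$ on each slice of $H$. This excludes a jump across
$\Sigma_1$.

\section{Solution of Protter's problem}\label{prot}

\begin{theorem}\label{tP}
Let $n\ge2$ and $m>0$, let $\Omega^+$ be as in the Introduction, and let
$f\in L^2(\Omega)$.

{\rm(i)} Protter's problem has at most one solution of class $\delta$. In
particular it has at most one of finite energy in $\Omega^+$, and at most one
in $C^1(\overline\Omega)\cap C^2(\Omega)$.

{\rm(ii)} It has a solution of class $\delta$ if and only if
\begin{equation}\label{orth}
\int_\Omega f\,v_{Y,j}=0\quad\text{for all $Y$ and all }j\in J_k .
\end{equation}
The solution then satisfies (\ref{est}).

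{\rm(iii)} The $v_{Y,j}$ are weak solutions of the homogeneous adjoint
problem. That is, they belong to $X_0$ in $\Omega^+$, and
$\int_\Omega v_{Y,j}Pu=0$ for every $u\in C^2(\R^{n+1})$ that vanishes on
$\Sigma_0\cup\Sigma_1$. Their restrictions to any nonempty open subset of
$\Omega^+$ are linearly independent.
\end{theorem}

\noindent{\bf Proof.} For fixed $Y$, the $w^*_{Y,j}$ have distinct degrees of
homogeneity, so they are linearly independent in $\Hout$. A solution of
Protter's problem is therefore the same thing as a solution of the relaxed
problem with all $c_{Y,j}=0$. So (i) and (ii) follow from Theorem \ref{tQ}.

A function $u$ as in (iii), restricted to $\Omega$, solves Protter's problem
with $f=Pu$. Hence $\int v_{Y,j}Pu=0$ by (ii). In $\Omega^+$ we have
$v_{Y,j}=\varphi_{Y,j}\in X_\delta\subset X_0$, and this function solves an
elliptic equation with analytic coefficients. If a finite combination
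$\sum d_{Y,j}v_{Y,j}$ vanishes on an open subset of $\Omega^+$, it thus
vanishes in all of $\Omega^+$. By (\ref{phij}), $\sum d_{Y,j}g_{Y,j}=0$ in
$B_*$, and all $d_{Y,j}$ are zero. $\Box$

\medskip
{\bf Remarks 1.} For $n=2$, each harmonic of degree $k$ contributes exactly
$[k/2]$ conditions; for $n=3$ it contributes $[(k+1)/2]$. By (iii),
infinitely many independent conditions remain even when $f$ is confined to a
small ball in the elliptic region.

{\bf 2.} If $m=1$ and $f\in C_c^\infty(\Omega)$, the solution in (ii) is
$C^\infty$ in $\Omega$. Indeed, $P$ is then of real principal type. Each null
bicharacteristic over $\Omega$ projects to a ray $x=x_0\pm t\omega$ with
$x_0\in B_*$. A branch along which $|x|$ increases stays in $H$ and enters
$\Hout$, where $u=0$. So the claim follows from the propagation of
singularities \cite[Theorem 26.1.1]{H2}.

\medskip
If (\ref{orth}) fails, one can try to allow a stronger singularity at the
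origin. This succeeds for each harmonic separately.

\begin{theorem}\label{tR}
Suppose that $\Omega^+$ is invariant under rotations in $x$. For every
$f\in L^2(\Omega)$ of type $Y$, Protter's problem has exactly one solution of
type $Y$ and of class $\gamma=k+n/2-1$.
\end{theorem}

\noindent{\bf Proof.} 1. On the line $\Re\zeta=\gamma=p-1$, formula (\ref{M})
becomes
$$
M_k(\gamma+i\lambda)=2^{2\sigma}c_\sigma\,G(\tfrac12)\,G(p-\tfrac12),\qquad
G(s)=\frac{\Gamma(s+\frac{\sigma+i\lambda}2)}{\Gamma(s+\frac{-\sigma+i\lambda}2)}.
$$
Let $\lambda\ge0$. We have
$\arg G(s)=\int_{-\sigma/2}^{\sigma/2}\Im\Psi(s+s'+i\lambda/2)\,ds'$. By
(\ref{psi}), this is nonnegative and nonincreasing for $s\ge1/2$. The
reflection formula gives
$$
\arg G(\tfrac12)=\arctan\Big(\tan\frac{\pi\sigma}2\tanh\frac{\pi\lambda}2\Big)
\le\frac{\pi\sigma}2 .
$$
The case $\lambda\le0$ is the complex conjugate. Hence
$|\arg M_k(\gamma+i\lambda)|\le\pi\sigma<\pi/2$, and so
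$\Re M_k(\gamma+i\lambda)\ge0$. Also
$|M_k(\gamma+i\lambda)|\le C_kN_k(i\lambda)$.

2. Consider the form $\E(\varphi,u)+\la T\psi,\tau\ra$ on the subspaces of
functions of type $Y$ in $X_\gamma$ and $X_{-\gamma}$. It is bounded, by
(\ref{pars}) with $M^\gamma=T$. Use (\ref{conj}) with $\gamma$ in place of
$\delta$, and (\ref{hardy}) with $p$ in place of $n/2$. By step 1, the value of
the form at $u=\rho^{-2\gamma}\varphi$ is at least
$$
\Big(1-\frac{(p-1)^2}{(p-\sigma)^2}\Big)\|\varphi\|_{X_\gamma}^2 .
$$
So Lemma \ref{LM} holds for this form. The proof of (\ref{Vb}) gives
$\|V[\psi,T\psi]\|_{L^2(\Omega^-)}\le C\|\psi\|_\gamma$.

3. By rotation invariance it is enough to use test functions of type $Y$. We
repeat the proof of Theorem \ref{tQ} with $T$ in place of $M$ and without the
sums over $j$. Step 1 gives (\ref{var}) at once, and step 3 gives uniqueness.
In step 4 the data $\tau$ and $\nu$ are locally in $H^\sigma$ and $H^{-\sigma}$
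on $\R^n\setminus\{0\}$, which is enough to define $u\in L^2_{\rm loc}(H_0)$.
Formula (\ref{nu}) is now (\ref{nup}), and step 5 shows that $u=0$ in $\Hout$.
$\Box$

\section{Right-hand sides without any solution}\label{non}

The order of the singularity allowed in Theorem \ref{tR} grows with $k$. The
next theorem shows that, for general $f$, no enlargement of the class of
solutions within the locally integrable functions restores existence. Let
$\mathcal O$ be the open set $\Omega\cup H$.

\begin{theorem}\label{tG}
Let $Q\subset\Omega^-$ be a closed ball, and let $C_Q^\infty$ be the Fr\'echet
space of smooth functions supported in $Q$. For all $f$ outside a meagre
subset of $C_Q^\infty$, there is no $u\in L^1_{\rm loc}(\mathcal O)$ such that
$u=0$ in $\Hout$ and
$$
\int uP\varphi=\int f\varphi\quad\text{for all }\varphi\in C_c^2(\mathcal O).
$$
\end{theorem}

\noindent{\bf Proof.} We combine H\"ormander's category argument \cite{H1}
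with wave packets concentrated on a ray, as in \cite{Ra}.

1. Let $(x_1,y_1)$ be the center of $Q$ and $t_1=t(y_1)<|x_1|$. Since $n\ge2$,
there is a unit vector $\omega$ with $x_1\cdot\omega=t_1$. Then
$x_0=x_1-t_1\omega$ is orthogonal to $\omega$ and lies in $B_*$. On the ray
$$
\mathcal R=\{(x_0\pm t\omega,\,y):\ y\le0\}
$$
we have $r^2=|x_0|^2+t^2$. So $\mathcal R\subset\mathcal O$, it passes through
the center of $Q$, and \emph{both} of its branches lie in $\Hout$ for $t\ge1$.
Choose $\theta\in C_c^\infty(\mathcal O)$ equal to 1 near $Q$ and near
$\mathcal R\cap\{t\le1\}$. Put $L={\rm supp}\,\theta$ and
$[\varphi]=\sup_{L\setminus\Hout}|P\varphi|$.

2. If a solution exists for $f$, then $f$ belongs to one of the sets
$$
S_\ell=\Big\{f:\ \Big|\int f\varphi\Big|\le\ell\,[\varphi]\ \text{ for all }
\varphi\in C^2\text{ supported in }L\Big\},\qquad \ell=1,2,\dots
$$
These are closed, convex and symmetric. If the theorem is false, one of them
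contains a neighborhood of zero. Then there are $C$ and $q$ such that
\begin{equation}\label{bil}
\Big|\int f\varphi\Big|\le C\|f\|_{C^q}[\varphi]
\end{equation}
for all such $\varphi$ and all $f\in C_Q^\infty$. Taking real and imaginary
parts, we may allow complex $f$ and $\varphi$.

3. Let $A$ be the Airy-type function of Appendix I, and fix
$0\ne b\in C_c^\infty(\R^n)$. For large $\lambda$,
$$
\varphi_\lambda(x,y)=\int e^{i(x-x_0)\cdot\xi}A(|\xi|^{2\sigma}y)\,
b\Big(\frac{\xi-\lambda\omega}{\sqrt\lambda}\Big)\,d\xi
$$
is a $C^2$ solution of $P\varphi_\lambda=0$ in $\R^{n+1}$.

For $y\le0$, formula (\ref{airy}) splits it into two integrals with phases
$(x-x_0)\cdot\xi\pm t|\xi|$. On the support of the integrand, the
$\xi$-gradients of these phases are
$x-x_0\pm t\omega+O(t\lambda^{-1/2})$. Each $\xi$-derivative of an amplitude
gains a factor $\lambda^{-1/2}$. Integration by parts shows that each integral,
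with its first derivatives, is $O(\lambda^{-\infty})$ on compact sets that miss
the corresponding branch of $\mathcal R$. For $y\ge0$ the same bound holds away
from $(x_0,0)$: integrate by parts where $x\ne x_0$, and use the decay of $A$
where $y>0$.

The compact set $({\rm supp}\,\nabla\theta)\setminus\Hout$ misses $\mathcal R$.
Therefore
$$[\theta\varphi_\lambda]=O(\lambda^{-\infty}).$$

4. Take $0\le\chi\in C_Q^\infty$ equal to 1 near the center of $Q$. For $y$
near $y_1$, Plancherel's theorem and (\ref{airy}) show that each of the two
integrals has squared $L^2(\R^n)$ norm comparable to
$\lambda^{n/2+2\sigma-1}$. The integration by parts in step 3 also gives rapid
decay for large $|x|$. So one integral is concentrated where $\chi=1$, and the
other is negligible there. Hence $\int\chi|\varphi_\lambda|^2\ge c>0$.

On the other hand, $\|\chi\overline{\varphi_\lambda}\|_{C^q}$ grows at most
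like a power of $\lambda$. With $f=\chi\overline{\varphi_\lambda}$ and
$\varphi=\theta\varphi_\lambda$, this contradicts (\ref{bil}) as
$\lambda\to\infty$. $\Box$

\medskip
{\bf Remark.} The proof uses only a ray whose two branches both leave the
domain through the characteristic surface that carries the data. In the plane
problem there is no such ray. For $n\ge2$, short rays tangent to the edge
provide one wherever such a surface meets $y=0$ along a smooth edge. The
obstruction is therefore not caused by the vertex of $\Sigma_2$ or by the
symmetry of $\Omega^-$.

\section{Appendix}

{\bf I. Bessel functions} (see \cite{Wa})

\medskip
Partial Fourier transform turns $Pu=0$ into
$\tilde u_{yy}=K|\xi|^2\tilde u$. For $y\le0$ and $s=t|\xi|$, the solutions
with Cauchy data $(1,0)$ and $(0,1)$ are
$$
\mathcal C=\Gamma(1-\sigma)(s/2)^\sigma J_{-\sigma}(s),\qquad
\mathcal S=y\,\Gamma(1+\sigma)(s/2)^{-\sigma}J_\sigma(s).
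$$
They satisfy
\begin{equation}\label{CS}
|\mathcal C|\le C(1+s)^{\sigma-1/2},\qquad
|\mathcal S|\le C|y|(1+s)^{-\sigma-1/2}.
\end{equation}
For bounded $y$ this gives $|\mathcal C|\le C$ and
$|\mathcal S|\le C(1+|\xi|)^{-2\sigma}$. Duhamel's formula then yields
(\ref{cauchy}).

Let $A$ be the solution of $A''=KA$ on $\R$ with $A(0)=1$ that decays at
$+\infty$. For $m=1$ it is a multiple of the Airy function $Ai$. For $y>0$,
$$
A(y)=\Gamma(1-\sigma)(t/2)^\sigma\{I_{-\sigma}(t)-I_\sigma(t)\}
=1-c_\sigma y+\cdots .
$$
The extension of least energy of a function $\tau$ has partial Fourier
transform $\tilde\tau(\xi)A(|\xi|^{2\sigma}y)$. Its energy is the right side of
(\ref{trace}).

For $y>0$, the functions $(t\p_t)^\ell A$ and $(t\p_t)^\ell A'$ are bounded
and decay exponentially in $t$. For $y<0$, Hankel's expansions give
\begin{equation}\label{airy}
A(y)=e^{it}a_+(t)+e^{-it}a_-(t),\qquad |(t\p_t)^\ell a_\pm(t)|\le C_\ell ,
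\end{equation}
where $|a_\pm(t)|$ is comparable to $t^{\sigma-1/2}$ for large $t$. The
derivative $A'$ has the same form, with the bounds $C_\ell(1+t)$.

\bigskip
\noindent{\bf II. Gamma and hypergeometric functions} (see \cite{Er})

\medskip
If $\Re(c-a-b)>0$, the series $F(a,b;c;s)$ converges uniformly on $[0,1]$, and
\begin{equation}\label{gauss}
F(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)} .
\end{equation}
The reflection formula is $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$. On any
half-plane $\Re s\ge c>0$, the quotient $|\Gamma(s+\sigma)/\Gamma(s)|$ is
comparable to $|s|^\sigma$, and $\Psi'(s)=\sum_{\ell\ge0}(s+\ell)^{-2}$ is
bounded. Finally, for $s>0$ and real $\lambda$,
\begin{equation}\label{psi}
\Im\Psi(s+i\lambda)=\sum_{\ell\ge0}\frac\lambda{(s+\ell)^2+\lambda^2}.
\end{equation}

\end{document}
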